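\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Planar Lombardi Drawings for $k$-Connected Graphs\\ of Maximum Degree $2k-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for $k=2,3,4,5$, every $k$-connected planar graph of maximum degree at most $2k-1$ can be drawn without crossings so that its edges are circular arcs, evenly spaced around each vertex. For each $k$, this becomes false when $2k-1$ is replaced by $2k$. We also draw every planar graph of maximum degree five in which no one or two vertices of degree greater than three form a separator. This class contains both the subcubic graphs, drawn by Eppstein, and the 4-regular polyhedral graphs, drawn by Kindermann et al. Our construction combines Rivin's theorem on ideal hyperbolic polyhedra with a planar splitting-off lemma that preserves strict cut inequalities.
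\end{abstract}

\section{Introduction}

A \emph{Lombardi drawing} of a graph represents each edge by a circular arc or line segment, in such a way that consecutive edges at a vertex $v$ form an angle of exactly $2\pi/\deg v$~\cite{lombardi}. When the graph is planar, one would like the drawing to be planar as well. This can be achieved for trees~\cite{trees}, Halin graphs~\cite{lombardi}, outerpaths~\cite{polyarc}, and cacti~\cite{cacti}, but not for all planar 3-trees~\cite{polyarc} or all planar bipartite graphs~\cite{bipartite}.

Beyond these tree-like families, the general positive results concern graphs of small degree. Eppstein~\cite{subcubic,power} used circle packings to draw all planar graphs of maximum degree three, as well as the medial graphs of \emph{polyhedral} (3-connected planar) graphs. Kindermann, Kobourov, L\"offler, N\"ollenburg, Schulz, and Vogtenhuber~\cite{knots} extended the second result to a class that includes all 4-regular polyhedral graphs. In the other direction, there is a 2-connected 4-regular planar graph with no planar Lombardi drawing~\cite{subcubic}, and a polyhedral graph of maximum degree six with none~\cite{lombardi}. These results do not settle the case of polyhedral graphs that mix degrees three and four. Nor do they show that any amount of connectivity suffices when vertices of degree five are allowed.

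In this paper we determine the exact degree threshold at every level of connectivity. Let $\Delta(k)$ be the largest number such that all $k$-connected planar graphs of maximum degree at most $\Delta(k)$ have planar Lombardi drawings. Eppstein's results say that $\Delta(1)=\Delta(2)=3$, and no planar graph is 6-connected. We prove that
\[
\Delta(3)=5,\qquad \Delta(4)=7,\qquad \Delta(5)=9
\]
(Theorems~\ref{thm:main} and~\ref{thm:sharp}). For maximum degree five, small separators are harmless as long as each of them includes a vertex of degree at most three (Theorem~\ref{thm:five}). This gives a single existence theorem that covers all subcubic planar graphs and all polyhedral graphs of maximum degree five.

Like Eppstein, we find the drawing on the boundary of three-dimensional hyperbolic space. In place of a circle packing we use a convex ideal polyhedron whose graph contains the given graph. Rivin's theorem~\cite{rivin} reduces the existence of this polyhedron to a system of strict inequalities on the cuts of a weighted planar graph, and we solve this system by splitting off edges. Splitting off while preserving edge connectivity goes back to Lov\'asz~\cite{lovasz}, and a planar version is due to Nagamochi and Eades~\cite{splitting}. Their theorems preserve the value of the minimum cut. We need a version in which, in addition, no new cut is allowed to reach that value.

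\section{Preliminaries}

All graphs are simple. A \emph{separator} is a set of vertices whose deletion leaves a disconnected graph. A subset of a ground set is \emph{nontrivial} if it and its complement both have at least two elements.

\subsection{M\"obius transformations and ideal polyhedra}

We draw on the sphere $\mathbb{C}\cup\{\infty\}$, counting lines as circles. M\"obius transformations preserve circles and angles, so we obtain a drawing in the plane by sending a point of the desired outer face to $\infty$. This sphere is the boundary of the upper halfspace model of hyperbolic space, and each M\"obius transformation extends to an isometry of that space. A \emph{convex ideal polyhedron} is the hyperbolic convex hull of finitely many boundary points, not all on one circle. Its edges are pairwise disjoint hyperbolic lines.

\begin{theorem}[Rivin~\cite{rivin}; see also {\cite[Theorem 1]{hrs}}]
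\label{thm:rivin}
Let the edges of a 3-connected plane graph have weights in $(0,\pi)$. Suppose that the edges at each vertex have total weight $2\pi$, and that the edges dual to any non-facial simple cycle of the dual graph have total weight greater than $2\pi$. Then the graph is the graph of a convex ideal polyhedron whose exterior dihedral angles are the given weights.
\end{theorem}

\subsection{Angle assignments}

Let $G=(V,E)$ be a 2-connected plane graph, so that its faces are bounded by simple cycles. A \emph{corner} is an incident pair $(v,f)$ of a vertex and a face. An \emph{angle assignment} gives each corner an angle $\alpha(v,f)>0$, with total $2\pi$ at each vertex. It is \emph{realizable} if some planar circular-arc drawing of $G$ has the given embedding and these angles. The \emph{Lombardi assignment} is $\alpha(v,f)=2\pi/\deg v$.

For $S\subseteq V$, let $\alpha_f(S)$ be the sum of the angles of $f$ at vertices of $S$. We will use a face condition and a cut condition:
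\begin{itemize}
\item[(F)] In every face, each angle is smaller than the sum of the other angles.
\item[(C)] For every nontrivial $S\subset V$, we have $\sum_f\min\{\alpha_f(S),\alpha_f(V\setminus S)\}>2\pi$.
\end{itemize}
We call a face \emph{cohesive} if, whenever two of its vertices are deleted from $G$, its other vertices remain in a single component. Triangles are cohesive, and so are all faces of a polyhedral graph.

\section{Polyhedral graphs}
\label{sec:poly}

For a polyhedral graph with an angle assignment satisfying (F) and (C), the construction has the following steps.
\begin{itemize}
\item Put a new vertex, a \emph{hub}, in each face, and join it to the corners of the face by edges weighted by their angles.
\item Remove the hubs by transferring their weight to sides and diagonals of the faces.
\item Interpret the resulting weights as exterior dihedral angles of an ideal polyhedron.
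\item Push each edge of $G$ outward from the polyhedron to the sphere at infinity.
\end{itemize}
We will reuse these steps later, so the lemmas below assume only that $G$ is 2-connected.

\subsection{Networks}

A \emph{network} for $(G,\alpha)$ is a simple plane supergraph $N$ of $G$, with positive edge weights, whose vertices are divided into \emph{terminals} and \emph{hubs}. The set $W$ of terminals contains $V$ and induces a connected graph. Each hub lies inside a face of $G$ and is adjacent only to vertices of that face. The weight of each edge of $G$ is divided into two positive \emph{shares}, one for each incident face of $G$. We require that each terminal have total incident weight $2\pi$, and that at each corner $(v,f)$ of $G$,
\begin{equation}
\label{eq:corner}
\begin{split}
\alpha(v,f)={}&(\text{the shares of $f$ in its two sides at $v$})\\
&+(\text{the weights of the edges of $N$ at $v$ inside $f$}).
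\end{split}
\end{equation}

The \emph{cost} $c(S)$ of a set $S\subseteq W$ is the minimum weight of a cut of $N$ that has $S$ on one side and $W\setminus S$ on the other; hubs may go on either side. The network is \emph{admissible} if $c(S)\ge2\pi$ for all nonempty $S\subsetneq W$, with strict inequality when $S$ is nontrivial.

The \emph{initial network} has $W=V$ and one hub in each face. All shares equal a number $\eta>0$, and the hub of $f$ is joined to each vertex $v$ of $f$ with weight $\alpha(v,f)-2\eta$. Suppose that (F) and (C) hold and that $\eta$ is sufficiently small. By (F), each edge at a hub carries less than half of the weight at that hub, so each single vertex has cost $2\pi$. As $\eta\to0$, the cost of any set tends to the sum in (C). Hence the initial network is admissible.

\subsection{Removing a hub}

Let $s$ be a hub in a cohesive face $f$, and let $u$ and $v$ be consecutive neighbors of $s$. To \emph{split} an amount $t$ at $u,v$, subtract $t$ from the weights of $su$ and $sv$ and add $t$ to the weight of $uv$. Edges of weight zero and isolated hubs are deleted.

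If the edge $uv$ is not yet present, we draw it alongside the path $usv$. If it is present, it is a side of $f$ or lies inside $f$, since otherwise the cycle $usv$ would separate two vertices of $f$, contrary to cohesion. When it is a side, we add $t$ to the share of $f$. In all cases the result is again a network.

\begin{lemma}
\label{lem:split}
In an admissible network, a hub that lies in a cohesive face can be removed by splits so that the network remains admissible.
\end{lemma}

\begin{proof}
Let the hub $s$ have neighbors $v_1,\dots,v_d$ in cyclic order. It is enough to decrease $d$. Write $a(S)$ for the weight of the edges from $s$ to $S$, let $L=a(W)$, and let $b(S)$ be the cost of $S$ in $N-s$. Then
\[
c(S)=b(S)+\min\{a(S),a(W\setminus S)\}.
\]
Since $c(\{v\})\ge2\pi$, we have $2a(v)\le L$ for every $v$. So $d\ne1$, and if $d=2$ the two weights are equal and can be split entirely without changing any cost. Assume that $d\ge3$.

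For nonempty $S\subsetneq W$, define
\[
m(S)=\tfrac12\bigl(b(S)+a(S)-2\pi\bigr),
\quad\text{so that}\quad
c(S)=2\pi+2\min\{m(S),m(W\setminus S)\}.
\]
Thus $m$ is nonnegative, and positive on nontrivial sets. Splitting $t$ at $u,v$ decreases $m(S)$ by $t$ if $u,v\in S$, and leaves it unchanged otherwise. Call the set of neighbors of $s$ in $S$ the \emph{trace} of $S$. Say that two sets \emph{overlap} if their traces intersect and neither trace contains the other.

\medskip\noindent
\emph{Step 1. If $S$ and $T$ overlap, then $m(S)+m(T)\ge a(S\cap T)$, with equality only if $S$ and $T$ are both trivial.}

Let $w(X,Y)$ be the weight of the edges of $N-s$ between $X$ and $Y$, and let $\delta(X)=w(X,\overline X)$. Counting edges gives the standard identity
\[
\delta(X)+\delta(Y)=\delta(X\setminus Y)+\delta(Y\setminus X)+2w(X\cap Y,\overline{X\cup Y}).
\]
Apply it to cuts attaining $b(S)$ and $b(T)$. With $R=W\setminus(S\cup T)$, we get
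\[
m(S)+m(T)\ge m(S\setminus T)+m(T\setminus S)+w(S\cap T,R)+a(S\cap T),
\]
which implies the inequality.

Suppose that $m(S)+m(T)=a(S\cap T)$. Then $S\setminus T$ and $T\setminus S$ are trivial, and no edge joins $S\cap T$ to $R$. Each of $S\setminus T$, $T\setminus S$, and $S\cap T$ contains a neighbor of $s$, so $S\setminus T=\{u\}$ and $T\setminus S=\{v\}$ for two such neighbors $u,v$. By cohesion, $R$ contains no neighbor of $s$. Therefore $c(S)=b(S)+a(v)$, and $2m(S)=c(S)-2\pi+L-2a(v)$. Adding the same equation for $T$ gives
\[
2m(S)+2m(T)=c(S)+c(T)-4\pi+2a(S\cap T).
\]
So $c(S)=c(T)=2\pi$, and both sets are trivial. This completes Step~1.

Now let $\mu(S)=m(S)-\varepsilon$ for nontrivial $S$, and $\mu(S)=m(S)$ for trivial $S$. By Step~1 we can choose $\varepsilon>0$ so small that $\mu\ge0$ and
\begin{equation}
\label{eq:overlap}
\mu(S)+\mu(T)\ge a(S\cap T)\qquad\text{whenever $S$ and $T$ overlap.}
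\end{equation}

\medskip\noindent
\emph{Step 2. There is an index $j$ such that $\mu(K)\ge a(v_j)$ for every set $K$ that contains $v_{j-1},v_j,v_{j+1}$ but not all neighbors of $s$.}

Otherwise choose a violating set $K_j$ for every $j$. Let $I_j$ be the maximal cyclic interval of indices that contains $j$ and whose vertices all belong to $K_j$. This interval is not the whole cycle, and $j$ is not one of its endpoints. If two distinct indices $i,j$ both lie in $I_i\cap I_j$, then
\[
\mu(K_i)+\mu(K_j)<a(v_i)+a(v_j)\le a(K_i\cap K_j).
\]
By~\eqref{eq:overlap} the traces of $K_i$ and $K_j$ are then nested, and hence so are $I_i$ and $I_j$.

We claim that, whenever $j\in I_i$, some index $h$ on the path from $i$ to $j$ in $I_i$ satisfies $I_h\supseteq I_i\cup I_j$. We use induction on the length of this path. If $i\in I_j$, the two intervals are nested and we take $h=i$ or $h=j$. Otherwise, walk along the path from $j$ toward $i$, and let $p$ be the last index before we leave $I_j$. It is an endpoint of $I_j$ and lies strictly between $i$ and $j$. By induction for the pair $(j,p)$, some $q$ on the path from $j$ to $p$ has $I_q\supseteq I_j\cup I_p$. Since $I_p\not\subseteq I_j$, we have $q\ne j$. So induction also applies to $(i,q)$, and gives $h$ with $I_h\supseteq I_i\cup I_q\supseteq I_i\cup I_j$. This proves the claim.

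Finally choose $I_i$ maximal under inclusion, and let $j$ be one of its endpoints. Then $I_j\not\subseteq I_i$, so the claim gives a strictly larger interval $I_h$, a contradiction.

\medskip\noindent
\emph{Step 3. The splits.}

Take $j$ from Step~2. Let $A$ be the minimum of $\mu$ over sets containing $v_{j-1},v_j$ but not $v_{j+1}$. Let $B$ be its minimum over sets containing $v_j,v_{j+1}$ but not $v_{j-1}$. By~\eqref{eq:overlap}, $A+B\ge a(v_j)$, so we may write $a(v_j)=t+t'$ with $0\le t\le A$ and $0\le t'\le B$. Split $\min\{t,a(v_{j-1})\}$ at $v_{j-1},v_j$, and split $\min\{t',a(v_{j+1})\}$ at $v_j,v_{j+1}$. At least one of these three vertices ceases to be a neighbor of $s$.

A set that contained all or none of the neighbors of $s$ keeps its cost. For any other set $S$, our choices ensure that $m(S)$ decreases by at most $\mu(S)$, and likewise for $W\setminus S$. Both values therefore remain nonnegative, and at least $\varepsilon$ if $S$ is nontrivial. So the new network is admissible.
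\end{proof}

\subsection{From a polyhedron to a drawing}

\begin{lemma}
\label{lem:draw}
If $(G,\alpha)$ has an admissible network $N$ with no hubs and at least four terminals, then $\alpha$ is realizable.
\end{lemma}

\begin{proof}
Write $\theta(e)$ for the weight of an edge $e$. We have $4\pi-2\theta(uv)=c(\{u,v\})>2\pi$, so all weights are less than $\pi$, and all degrees in $N$ are at least three. Suppose that deleting at most two vertices left two nonempty sets $S,T$ with no edges between them. Then $c(S)+c(T)\le4\pi$, so $S$ would be a single vertex, of degree at most two. Thus $N$ is 3-connected. Non-facial simple cycles of its dual correspond to nontrivial cuts, so Theorem~\ref{thm:rivin} gives an ideal polyhedron $P$ with graph $N$ and exterior dihedral angles $\theta$.

Let $e$ be an edge of $G$, between faces $f$ and $g$ of $G$, and let $\ell$ be the corresponding edge of $P$. Consider the hyperbolic halfplanes bounded by $\ell$ that are perpendicular to a supporting plane of $P$ through $\ell$ and point away from $P$. They fill a wedge of angle $\theta(e)$. The sides of this wedge are perpendicular to the two faces of $P$ at $\ell$, one of which corresponds to a part of $f$ and the other to a part of $g$. Choose the halfplane whose angles with these two sides are the shares of $f$ and of $g$, respectively. Its boundary at infinity is a circular arc joining the endpoints of $e$. We draw $e$ as this arc.

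To check planarity, let $z$ be an interior point of the arc, and move $z$ to $\infty$. Then $\ell$ is a semicircle and the chosen halfplane rises vertically above it. The supporting plane perpendicular to this halfplane is the hemisphere that has $\ell$ as a great semicircle, and $P$ lies on or below this hemisphere. So $z$ is not a vertex of $P$, and the top of $\ell$ is the unique highest point of $P$. As the edges of $P$ are disjoint, $z$ determines $e$, and lies on no other arc.

To check the angles at a vertex $v$ of $G$, move $v$ to $\infty$. Near $v$, the polyhedron is a vertical prism over a convex polygon whose exterior angles are the weights of the edges at $v$. The wedges of these edges lie over the outward normal cones at the corners of the polygon. These cones partition the circle of directions into intervals of lengths $\theta(e)$, in the cyclic order of the edges of $N$ at $v$. Each edge of $G$ at $v$ is drawn as a ray whose direction divides its interval into its two shares. The angle at $\infty$ between two rays is the difference of their directions. By~\eqref{eq:corner}, for the two sides of $f$ this is $\alpha(v,f)$. The cyclic orders are those of $G$, after reflecting the whole drawing if necessary.
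\end{proof}

Applying Lemma~\ref{lem:split} to each hub of the initial network, and then Lemma~\ref{lem:draw}, we obtain the following.

\begin{theorem}
\label{thm:angles3}
On a polyhedral graph, every angle assignment satisfying (F) and (C) is realizable.
\end{theorem}

\subsection{Checking the cut condition}

Let $\omega(v)$ be the smallest angle at $v$, and let $\omega(U)=\sum_{v\in U}\omega(v)$.

\begin{lemma}
\label{lem:cut}
Suppose that $\alpha$ satisfies (F), and that $\omega(U)>\pi$ for every separator $U$. Suppose also that, in every set $S$ with $|S|\ge2$ and $\omega(S)\le\pi$, each vertex has all of its angles equal. Then $\alpha$ satisfies (C).
\end{lemma}

\begin{proof}
Suppose that the sum in (C) is at most $2\pi$ for a nontrivial set $S$, and let $T=V\setminus S$. In each face mark either its corners in $S$ or its corners in $T$, whichever have the smaller total angle. Let $\nu(v)$ count the marked corners at $v$, so that $\sum_v\nu(v)\omega(v)\le2\pi$. If an edge $uv$ joins $S$ to $T$, each of its two faces has a marked corner at $u$ or $v$, so $\nu(u)+\nu(v)\ge2$. Consequently each of the sets
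\[
\{v:\nu(v)\ge2\}\cup\{v\in S:\nu(v)=1\},\qquad
\{v:\nu(v)\ge2\}\cup\{v\in T:\nu(v)=1\}
\]
meets every edge from $S$ to $T$. Their values of $\omega$ add to at most $2\pi$, so one of them, $U$, has $\omega(U)\le\pi$. As $U$ is not a separator, it contains $S$ or $T$. By symmetry we may assume that $\omega(S)\le\pi$. In particular, all angles at each $v\in S$ equal $\omega(v)$.

No two vertices $u,v\in S$ form a separator, and it follows that they share at most two faces. Indeed, curves from $u$ to $v$ through three common faces would divide the sphere into three regions. Each region would contain an edge at $u$, and at least two would contain a vertex other than $u$ and $v$.

Let $\sigma=|S|$. Each $v\in S$ thus lies on at most $2(\sigma-1)$ faces that contain another vertex of $S$. By (F), each of its remaining faces contributes $\omega(v)$ to the sum in (C). Over all $v\in S$, these contributions total at least
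\[
\sum_{v\in S}\bigl(2\pi-2(\sigma-1)\omega(v)\bigr)\ge2\pi\sigma-2(\sigma-1)\pi=2\pi.
\]
If they total exactly $2\pi$, then each $v\in S$ lies on exactly $2(\sigma-1)$ shared faces, each of which has exactly two vertices in $S$. Such a face also has a vertex in $T$, and makes a further positive contribution. Either way the sum exceeds $2\pi$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:main}
For $k\in\{3,4,5\}$, every $k$-connected planar graph of maximum degree at most $2k-1$ has a planar Lombardi drawing. More generally, so does every polyhedral graph whose Lombardi assignment satisfies (F) and in which every separator $U$ has $\sum_{v\in U}1/\deg v>1/2$.
\end{theorem}

\begin{proof}
The second statement follows from Lemma~\ref{lem:cut} and Theorem~\ref{thm:angles3}. For the first, all degrees lie between $k$ and $2k-1$. Condition (F) holds because $1/k<2/(2k-1)$, and the separator condition holds because $k/(2k-1)>1/2$.
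\end{proof}

\section{Two-connected graphs}

In a 2-connected graph, Lemma~\ref{lem:split} may not apply to every face. When the angles of a face add to more than $2\pi$, we can instead fill the face with new terminals. They become vertices of the polyhedron but do not appear in the drawing. We keep the notation $a$, $b$, and $L$ from the proof of Lemma~\ref{lem:split}.

\begin{lemma}
\label{lem:wheel}
Let $s$ be a hub of an admissible network, with $L>2\pi$ and with $2a(v)<L$ for all $v$. Then $s$ can be replaced by a wheel of terminals so that the network remains admissible.
\end{lemma}

\begin{proof}
Let $\beta$ be the minimum of $b(S)$ over nonempty $S\subsetneq W$. It is positive because the terminals induce a connected graph. Choose an integer $M\ge3$ with $(L+2\pi)/M<\min\{\beta,2\pi\}$, and define $\gamma>0$ by $2\gamma=2\pi-(L+2\pi)/M$.

Divide $[0,L]$ into intervals of lengths $a(v)$, in the order of the neighbors $v$ around $s$. Also divide it into $M$ equal parts. Replace $s$ by a cycle $r_1\dots r_M$ with edges of weight $\gamma$, and a center $z$ joined to each $r_i$ with weight $2\pi/M$. Whenever the $i$th part meets the interval of $v$ in positive length, join $r_i$ to $v$ with that length as weight. The result is a network.

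Let $X$ be a nonempty proper set of its terminals. By taking complements, assume that $z\notin X$. Put $S=X\cap W$, and let $j$ be the number of vertices $r_i$ in $X$. Suppose first that $\emptyset\ne S\ne W$.
\begin{itemize}
\item If $0<j<M$, the cost of $X$ is at least $\beta+2\gamma>2\pi$.
\item If $j=M$, it is at least $\beta+2\pi$.
\item If $j=0$, it is $b(S)+a(S)\ge c(S)\ge2\pi$. When $|S|\ge2$, either $S$ is nontrivial in $W$ and $c(S)>2\pi$, or $S=W\setminus\{v\}$ and $b(S)+a(S)=2\pi+L-2a(v)>2\pi$.
\end{itemize}
Now suppose that $S=\emptyset$ or $S=W$.
\begin{itemize}
\item If $j=0$, then $S=W$ and the cost is $L>2\pi$.
\item If $j=M$, the cost is $L+2\pi$ for $S=\emptyset$. For $S=W$ it is $2\pi$, and $X$ is trivial.
\item If $0<j<M$, the cost is at least $2\gamma+2\pi j/M+Lj'/M$, where $j'=j$ for $S=\emptyset$ and $j'=M-j$ for $S=W$. This is at least $2\pi$, with equality only if $j=j'=1$. As $M\ge3$, equality forces $X$ to be a single vertex.\qedhere
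\end{itemize}
\end{proof}

\begin{theorem}
\label{thm:angles2}
Let $\alpha$ be an angle assignment on a 2-connected plane graph, satisfying (F) and (C). If every face whose angles add to at most $2\pi$ is cohesive, then $\alpha$ is realizable.
\end{theorem}

\begin{proof}
Form the initial network. For small $\eta$, Lemma~\ref{lem:wheel} applies to the hub of each face with angle sum greater than $2\pi$. Replace these hubs one at a time, and remove the others by Lemma~\ref{lem:split}. There are now at least four terminals, because if $G$ is a triangle then one of its faces has angle sum at least $3\pi$ and has received a wheel. Apply Lemma~\ref{lem:draw}.
\end{proof}

\section{Graphs of degree five with small separators}

We now allow bridges as well. Call a vertex \emph{low} if its degree is at most three, and \emph{high} otherwise. Let $G$ be a connected planar graph of maximum degree at most five in which every separator of size one or two contains a low vertex.

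All cut vertices of $G$ are low, so its 2-connected blocks are vertex-disjoint. Consider one such block $B$, with any planar embedding. A vertex of $B$ either has all of its edges in $B$, or has two edges in $B$ and one bridge. Give each vertex of the first kind equal angles. Give each vertex of the second kind angles of $120^\circ$ and $240^\circ$, placed as follows. If $B$ is a triangle, put all of the $240^\circ$ angles in the same face. Otherwise the two faces at a degree-two vertex of $B$ cannot both be triangles, and we put the $240^\circ$ angle in a face with at least four vertices.

Every angle is at least $72^\circ$, and every angle at a low vertex is at least $120^\circ$. Every separator of $B$ is also a separator of $G$. We verify the three hypotheses of Theorem~\ref{thm:angles2}.

\emph{Condition (F).} If $B$ is a triangle, one face has angles in $\{120^\circ,180^\circ\}$ and the other has angles in $\{180^\circ,240^\circ\}$, so (F) holds. Otherwise, an angle of at most $120^\circ$ is smaller than the sum of any two others. A larger angle occurs only at a degree-two vertex of $B$. Its two neighbors form a separator, so one of them is low. Now (F) follows from $180<120+72$ and $240<120+72+72$.

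\emph{Condition (C).} A separator of $B$ with two vertices has $\omega\ge120^\circ+72^\circ$, and a larger one has $\omega\ge3\cdot72^\circ$. Both bounds exceed $180^\circ$. A set of two or more vertices with $\omega\le180^\circ$ consists of high vertices, each of which has equal angles. So Lemma~\ref{lem:cut} applies.

\emph{Cohesion.} Suppose that a face has angle sum at most $360^\circ$, and that deleting two of its vertices $u,v$ separates two others. We may assume that $u$ is low. Since $120+4\cdot72$ and $2\cdot120+2\cdot72$ both exceed $360$, the face is a quadrilateral $uxvy$ in which $x$, $v$, and $y$ are high. As $u$ has degree at most three, one of $x$ and $y$, say $x$, is the only neighbor of $u$ in its component of $B-u-v$. This component has another vertex, because $x$ is high. The high vertices $x$ and $v$ separate that vertex from $u$, a contradiction.

Thus each block can be drawn with the assigned angles. At each $240^\circ$ angle, add a short bisecting segment as a stub for the bridge. Draw each vertex that lies in no 2-connected block as a star of evenly spaced stubs.

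We join these pieces one bridge at a time, by Eppstein's method~\cite{subcubic}. In each of the two drawings to be joined, send the free end of the relevant stub to $\infty$. The stub becomes a ray, and the rest of the drawing is bounded. Place the two drawings far apart, with the two rays on one line and pointing toward each other, and keep the segment common to both rays as the bridge. This creates no crossing and changes no angle. We have proved:

\begin{theorem}
\label{thm:five}
Let $G$ be a connected planar graph of maximum degree at most five, in which every separator of one or two vertices contains a vertex of degree at most three. Then $G$ has a planar Lombardi drawing.
\end{theorem}

\section{Graphs of degree $2k$}

To show that our degree bounds cannot be raised, we prove that the cut condition is necessary for cuts that pass only through triangles satisfying (F). The argument uses the hyperbolic form of Fenchel's theorem, as does the proof of the corresponding inequalities for convex polyhedra (see~\cite{hrs}), but it does not need convexity.

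A \emph{closed strip} is a cyclic sequence of $n\ge3$ distinct edges $e_i$ and distinct triangular faces $f_i$, where $e_i$ and $e_{i+1}$ are sides of $f_i$. The angle of $f_i$ between these two sides is its \emph{apex angle}.

\begin{lemma}
\label{lem:strip}
Suppose that a planar circular-arc drawing has a closed strip whose faces satisfy (F), and in which some two of the edges $e_i$ have no common endpoint. Then the apex angles of the strip add to more than $2\pi$.
\end{lemma}

\begin{proof}
For a face $pqr$ of the strip, with angles $\alpha_p,\alpha_q,\alpha_r$, put $x_{pq}=(\alpha_p+\alpha_q-\alpha_r)/2$. This is positive by (F), and $x_{pq}+x_{pr}=\alpha_p$. Let $\theta_i>0$ be the sum of the two values of $x$ that $e_i$ receives from its faces. Then $\sum\theta_i$ is the sum of the apex angles.

Eppstein, Frishberg, and Osegueda~\cite[Corollary 5]{cacti} show that side $pq$ of a simple arc-triangle makes a signed angle of $\pi/2-x_{pq}$ with the arc from $p$ to $q$ of its circumcircle that avoids $r$. Equivalently, the angle at $p$ from side $pq$, turning into the face, to the circular arc $prq$ is $\pi/2+x_{pq}$.

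Replace each $e_i$ by the hyperbolic line $\ell_i$ with the same endpoints, and each face by the ideal triangle with the same vertices. The arc $prq$ is the boundary at infinity of the halfplane that is bounded by line $pq$ and contains triangle $pqr$. So the two ideal triangles at $\ell_i$ differ in direction by a rotation through $\pi+\theta_i$ about $\ell_i$. One of them therefore makes an angle $\varphi_i\le\theta_i$ with the flat continuation of the other, where $0\le\varphi_i\le\pi$.

Choose points $y_i\in\ell_i$ that minimize the length of the closed polygon $y_1\dots y_n$. The minimum exists: two of the lines have no common ideal endpoint, so polygons of bounded length stay in a compact set. Consecutive lines are disjoint, so $y_i\ne y_{i+1}$. The two sides at $y_i$ lie in the two triangles at $\ell_i$, and by minimality their directions make the same angle $\psi$ with $\ell_i$. The turning angle $\tau_i$ at $y_i$ thus satisfies
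\[
\cos\tau_i=\cos^2\psi+\sin^2\psi\cos\varphi_i\ge\cos\varphi_i,
\]
and so $\tau_i\le\theta_i$.

Take a point $o$ on side $y_ny_1$, distinct from all the $y_i$. The angles of the triangles $oy_iy_{i+1}$, for $1\le i<n$, add to at most $(n-1)\pi$, with equality only if all of these triangles are degenerate. By the triangle inequality for angles, those at $o$ add to at least $\pi$, and those at $y_i$ add to at least $\pi-\tau_i$. Hence $\sum\tau_i\ge2\pi$. If equality holds, the polygon lies in a line, so two of the $\tau_i$ equal $\pi$ and a third equals $0<\theta_i$. In either case $\sum\theta_i>2\pi$.
\end{proof}

\begin{theorem}
\label{thm:iff}
Let $\alpha$ be an angle assignment satisfying (F) on a maximal planar graph with at least four vertices. Then $\alpha$ is realizable if and only if it satisfies (C).
\end{theorem}

\begin{proof}
Sufficiency is Theorem~\ref{thm:angles3}. For necessity, the edges leaving a nontrivial set $S$ form one or more closed strips, and by (F) the sum in (C) is the sum of their apex angles. A strip whose edges all share a vertex surrounds that vertex and contributes $2\pi$. It cannot be the only strip, since $S$ is nontrivial. The edges of any other strip form a bipartite graph that is not a star, so two of them are disjoint and Lemma~\ref{lem:strip} applies.
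\end{proof}

For $k\in\{4,5\}$, let $r=k(2k-5)$. Build a triangulation $G_k$ of the sphere from ten consecutive layers, of sizes
\[
1,\ k,\ r,\ r,\ k,\ k,\ r,\ r,\ k,\ 1.
\]
The first and last layers are poles, each adjacent to all of the neighboring layer. The other layers are cycles. Consecutive cycles of equal length are joined as in an antiprism. When a $k$-cycle is next to an $r$-cycle, each vertex of the $k$-cycle is joined to $2k-4$ consecutive vertices of the $r$-cycle, with consecutive fans sharing one vertex.

The vertices of the two central layers have degree $2k$, and those of the other two $k$-cycles have degree $2k-1$. All remaining vertices have degree at most six. The appendix verifies that $G_k$ is $k$-connected.

\begin{theorem}
\label{thm:sharp}
For each $k\in\{2,3,4,5\}$, some $k$-connected planar graph of maximum degree $2k$ has no planar Lombardi drawing.
\end{theorem}

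\begin{proof}
The cases $k=2$ and $k=3$ are Eppstein's 4-regular example~\cite{subcubic} and the 4-nested triangle graph of Duncan et al.~\cite{lombardi}. For $k=4,5$, use $G_k$, whose embedding on the sphere is unique. The $2k$ faces between its central layers form a closed strip with two disjoint edges. In a planar Lombardi drawing all angles of these faces would be $\pi/k$. The apex angles would then add to exactly $2\pi$, contradicting Lemma~\ref{lem:strip}.
\end{proof}

\section{Conclusions}

For $2\le k\le5$, the largest degree bound under which $k$-connectivity guarantees a planar Lombardi drawing is $2k-1$. The proof rests on a sufficient condition for drawing a plane graph with circular arcs and prescribed angles, which is exact for triangulations that satisfy (F). We do not know whether (C) is also necessary for the other polyhedral graphs that satisfy (F).

Our improvement concerns which graphs can be drawn, and not the time needed to draw them. Eppstein's algorithm for subcubic graphs takes linear time apart from its circle packing computations. The polyhedron of Theorem~\ref{thm:rivin} can also be approximated numerically~\cite{hrs}, and it would be interesting to find its dihedral angles in linear time. The existence of planar Lombardi drawings for all outerplanar graphs, raised in~\cite{lombardi}, is not settled by our methods.

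\appendix
\section{The connectivity of $G_k$}

\begin{lemma}
For $k\in\{4,5\}$, the graph $G_k$ is $k$-connected.
\end{lemma}

\begin{proof}
In a maximal planar graph, every inclusion-minimal separator induces a chordless cycle that is not a face. Suppose that $C$ is such a cycle, of length less than $k$ and hence at most four. Then $C$ lies within three consecutive layers.

If $C$ meets three layers, it consists of two nonadjacent vertices of the middle layer and a common neighbor of these in each of the other two. The middle layer is next to some $r$-cycle. Each vertex of that $r$-cycle has only one neighbor, or two adjacent neighbors, in the middle layer. So this case is impossible.

If $C$ lies in the wheel formed by a pole and its neighbors, it must be the rim, which has length $k$.

Otherwise $C$ lies in the triangulated annulus between two consecutive cycles, which has no interior vertices. If $C$ bounds a disk in this annulus then, being chordless, it is a face. If not, it goes around the annulus and passes through an endpoint of every edge between the two layers. There are $k$ pairwise disjoint such edges, so $C$ has length at least $k$. Every case gives a contradiction.
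\end{proof}

\end{document}
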